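\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\Err}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tK}{\widetilde K}
\newcommand{\tJ}{\widetilde J}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Random walk bridges below a barrier]{Random walk bridges below a barrier: relative errors and exact moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the probability that a continuous or lattice random walk of $n$ steps stays below $y$, given that it ends at $y-z$. Assuming only a finite variance, we obtain a relative error of Berry--Esseen order, uniformly down to $y=z=0$. A corrected formula has relative error $O(1/n)$ when the fourth moment is finite. We show that Ford's estimate $1-e^{-2yz/n}+O((y+z+1)/n)$ holds for $y,z=O(\sqrt n)$ if and only if the third moment is finite, and for all $y,z$ if and only if an exponential moment is finite.
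\end{abstract}

\maketitle

\section{Introduction}

Let $S_n=X_1+\cdots+X_n$, where the steps are independent copies of a random variable $X$ with $\EE X=0$ and $\EE X^2=1$. Write $\beta_u=\EE|X|^u$, and for $y\ge0$ put
$$
\tau_y=\min\{k\ge1: S_k\ge y\}.
$$
A theorem of Erd\H os and Kac \cite{EK} says that
\be\label{EK}
\PP[\tau_y>n]=2\Phi(y/\sqrt n)-1+o(1)\qquad(n\to\infty)
\ee
uniformly in $y\ge0$, where $\Phi$ is the normal distribution function. Our subject is the same event for the bridge, that is,
$$
R_n(x,y)=\PP[\tau_y\ge n\mid S_n=x].
$$
For Brownian motion, the analogue of $R_n(y-z,y)$ equals $1-e^{-2yz/n}$. Ford \cite{F} proved, for continuous and lattice steps with $\beta_4<\infty$, that
\be\label{Ford}
R_n(y-z,y)=1-e^{-2yz/n}+O\Big(\frac{y+z+1}{n}\Big)
\ee
uniformly for $0\le y,z\le M\sqrt n$. If only $\beta_u<\infty$ with $3<u<4$, his theorem has the additional error $O(n^{1-u/2})$. He asked whether the fourth moment is needed, and raised the question of a wider range for $y$ and $z$.

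We settle both questions. We also prove estimates with a small \emph{relative} error, which \eqref{Ford} does not give when $y$ or $z$ is bounded. Two examples indicate what to expect.

\section{Two examples}\label{sec:ex}

Near the barrier, $y$ has to be replaced by the classical harmonic function
$$
V(y)=\EE S_{\tau_y}.
$$
A star will mark objects attached to the walk with steps $-X_i$, so $z$ is replaced by $V^*(z)$.

For the simple random walk, $V=V^*$, $V(0)=\frac12$, and $V(y)=y$ for integers $y\ge1$. The ballot theorem gives, for $z\geq1$ and $n$ of the appropriate parity,
\be\label{ballot}
R_n(-z,0)=\frac zn,\qquad R_n(0,1)=\frac2{n+2}.
\ee
Both are close to $2V(y)V^*(z)/n$.

Next, let $1-X$ be exponentially distributed. This walk describes the one-sided Smirnov statistics, and for it Ford \cite{F2} proved \eqref{Ford} with no restriction on $y$ and $z$. Here $V(1)=e/2$ and $V^*(z)=z+1$. A classical formula for empirical distribution functions (see \cite{Dem}) gives, for $n\ge2$,
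$$
R_n(1-z,1)=\frac{z+1}{n+z-1}\Big(1+\frac1{n+z-1}\Big)^{n-2}.
$$
For $z=O(\sqrt n)$ this is
$$
\frac{2V(1)V^*(z)}{n}\Big(1-\frac{2z}n+O\Big(\frac1n\Big)\Big).
$$
Theorem \ref{T2} below accounts for the term $-2z/n$.

\section{Statement of the main results}

As in \cite{F}, one of the following hypotheses is always in force.
\begin{itemize}
\item[(C)] $X$ has a density $f$, and some power of $|\EE e^{itX}|$ is integrable.
\item[(L)] $X$ takes values in a lattice $\gamma+\lambda\ZZ$, with $\lambda>0$ maximal.
\end{itemize}
For one theorem, (L) is narrowed to the arithmetic case:
\begin{itemize}
\item[(A)] $X$ takes values in $d\ZZ$, with $d>0$ maximal.
\end{itemize}
Under (C), put $\lambda=d=0$, $\LL_n=\R$, and
$$
p_n(y,z)=\int_{(0,\infty)^{n-1}}f(y-w_1)f(w_1-w_2)\cdots f(w_{n-1}-z)\,dw.
$$
The same integral over $\R^{n-1}$ defines the density $f_n(y-z)$ of $S_n$. Under (L), put $\LL_n=n\gamma+\lambda\ZZ$,
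$$
f_n(x)=\lambda^{-1}\PP[S_n=x],\qquad p_n(y,z)=\lambda^{-1}\PP[\tau_y\ge n,\ S_n=y-z].
$$
In this case, integrals over a position of the walk are taken with respect to $\lambda$ times counting measure on the relevant coset of $\lambda\ZZ$.

In both cases $R_n(y-z,y)=p_n(y,z)/f_n(y-z)$, which we consider only when $0<f_n(y-z)<\infty$. (This agrees with \cite{F} for $y>0$; there $R_n(x,0)=0$.) Constants implied by $O$, $\ll$ and $\asymp$ may depend on the law of $X$ and on $M$. Define
$$
\delta_n=\EE\Big[X^2\min\Big(1,\frac{|X|}{\sqrt n}\Big)\Big],\qquad
\delta_n'=\EE\Big[\frac{|X|^3}{\sqrt n}\min\Big(1,\frac{|X|}{\sqrt n}\Big)\Big].
$$

\begin{thm}\label{T1}
Assume (C) or (L), and let $M>0$. Uniformly for $n\ge1$ and $y,z\ge0$ with $|y-z|\le M\sqrt n$,
$$
R_n(y-z,y)=\big(1-e^{-2V(y)V^*(z)/n}\big)\big(1+O(\delta_n)\big).
$$
\end{thm}

We always have $\delta_n\to0$, and $\delta_n\le\beta_un^{1-u/2}$ for $2\le u\le3$.

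For the next term, suppose that $\beta_3<\infty$, let $\chi=S_{\tau_0}$, and put
\be\label{rho}
\rho=\frac{\EE\chi^2}{2\EE\chi}-\frac d2\ge0,\qquad \kappa=\frac{\EE X^3}3,\qquad \Lambda(s)=\frac{1-e^{-s}}s,\quad\Lambda(0)=1.
\ee

\begin{thm}\label{T2}
Assume $\beta_3<\infty$ and either (C) or (A). In the latter case let $y,z\in d\ZZ$. Uniformly for large $n$ and $y,z\ge0$ with $|y-z|\le M\sqrt n$,
$$
R_n(y-z,y)=\frac{2V(y)V^*(z)}{t}\,\Lambda\Big(\frac{2(y+\rho)(z+\rho^*)}{t}\Big)\big(1+O(\delta_n')\big),
$$
where $t=n+\kappa(y-z)$.
\end{thm}

Here $\delta_n'=o(n^{-1/2})$, and $\delta_n'\le\beta_un^{1-u/2}$ for $3\le u\le4$. Thus the hypothesis $\beta_4<\infty$ of \eqref{Ford} yields a relative error $O(1/n)$.

\begin{thm}\label{T3}
Assume (C) or (L), and $\EE e^{\theta|X|}<\infty$ for some $\theta>0$. Uniformly for all $n\ge1$ and $y,z\ge0$,
$$
R_n(y-z,y)=\big(1-e^{-2V(y)V^*(z)/n}\big)\Big(1+O\Big(\frac{|y-z|+\sqrt n}{n}\Big)\Big).
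$$
\end{thm}

\begin{thm}\label{T4}
Assume (C) or (L), and let $M>0$.
\begin{itemize}
\item[(a)] Estimate \eqref{Ford} holds uniformly for $n\ge1$ and $0\le y,z\le M\sqrt n$ if and only if $\beta_3<\infty$.
\item[(b)] It holds uniformly for $n\ge1$ and all $y,z\ge0$ if and only if $\EE e^{\theta|X|}<\infty$ for some $\theta>0$.
\end{itemize}
\end{thm}

By \eqref{ballot}, relative errors of order $n^{-1/2}$ in Theorem \ref{T1}, $1/n$ in Theorem \ref{T2}, and $|y-z|/n$ in Theorem \ref{T3} do occur. Theorem \ref{T1} comes from an estimate for $p_n(y,z)$ valid for all $y,z\geq 0$ (Theorem \ref{T5}), which contains the local limit theorem with rate $\delta_n$. For $0<\delta<1$, the rate $n^{-\delta/2}$ holds in the local limit theorem only if $\delta_n\ll n^{-\delta/2}$ \cite[\S4.5]{IL}. So the exponents in the estimate for $p_n$ are also best possible when $\beta_3=\infty$. We do not prove the corresponding lower bound for the ratio $R_n$.

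The order of magnitude of $R_n$ was found by Addario-Berry and Reed \cite{ABR}. Asymptotic formulas for $p_n$ in various regimes are due to Caravenna \cite{C}, Vatutin and Wachtel \cite{VW}, Uchiyama \cite{U} and Doney \cite{D}. The closest results to ours are the following.

Grama and Xiao \cite{GX} obtained, for lattice walks with $\beta_{2+\delta}<\infty$, a single formula valid in all regimes. Its main term is that of Theorem \ref{T5} in Case I, and its relative error is $O(n^{-\delta/(24+8\delta)}\log n)$. For $\delta\le 1$ we obtain $O(n^{-\delta/2})$. Denisov, Tarasov and Wachtel \cite{DTW} reached the rate $n^{-1/2}$ under $\beta_3<\infty$, with explicit dependence on $\beta_3$, for distribution functions rather than local probabilities.

Tarasov \cite{T} gave expansions of every order for integer-valued walks of span 1, separately in three regimes. Under $\beta_3<\infty$, his relative error near the barrier is $O((y+z)n^{-1/2}\log n)$. For $y,z\asymp\sqrt n$ he obtains $o(n^{-1/2})$ from $\beta_4<\infty$. Theorem \ref{T2} gives $o(n^{-1/2})$ from $\beta_3<\infty$, and $O(1/n)$ from $\beta_4<\infty$, in all regimes at once. We do not treat terms of higher order. Earlier expansions are due to Borovkov \cite{B} and Korolyuk \cite{Kor}. The shifts $\rho,\rho^*$ and the time change in Theorem \ref{T2} are those of Siegmund's corrected diffusion approximation for $y,z\asymp\sqrt n$; see \cite{S,SY}.

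Section \ref{sec:over} collects estimates for the overshoot. In \S\ref{sec:rec} we show that an explicit kernel nearly satisfies the Chapman--Kolmogorov equations of $p_n$. The error at time $n$ is then essentially the convolution of two errors at time $n/2$, and in \S\ref{sec:main} this turns a qualitative limit theorem into a sharp one. Convolving the walk with its reversal is familiar from \cite{ABR,DW,GX}, and approximate martingales are used in a similar way in \cite{DW}. Theorems \ref{T3} and \ref{T4} are proved in \S\ref{sec:cramer} and \S\ref{sec:nec}. Lemmas \ref{L1} and \ref{ld} use the form of the reflection principle found in \cite[Lemma 5.2]{F}.

\section{Estimates for the overshoot}\label{sec:over}

Let $\varphi_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$. By the local limit theorem \cite{GK} and Scheff\'e's lemma,
\be\label{llt}
\sqrt n\sup_{x\in\LL_n}|f_n(x)-\varphi_n(x)|\to0,\qquad\int|f_n-\varphi_n|\to0.
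\ee
Fix $n_0$ such that $f_n\ll n^{-1/2}$ for $n\ge n_0$. Every unit interval contains $S_k$ with probability $O((k+1)^{-1/2})$. We abbreviate
$$
\tau=\tau_y,\qquad\xi=\xi_y=S_\tau-y,\qquad W_k=y-S_k,\qquad a_n(y)=\min\Big(1,\frac{y+1}{\sqrt n}\Big).
$$
Let $\chi^-$ be the absolute value of the first strict descending ladder height. Its law is that of $\chi^*$ conditioned to be positive. Let $U$ and $U^-$ be the renewal measures of $\chi$ and $\chi^-$. We use two facts from \cite[Ch.~XII, XVIII]{Fe}: the duality relation $U^-=\sum_{k\ge0}\PP[\tau_0>k,\,-S_k\in\cdot\,]$, and the factorization
\be\label{WH}
1-\EE e^{itX}=(1-\EE e^{it\chi})(1-\EE e^{-it\chi^-}).
\ee

\begin{lem}\label{green}
Let $y,j\ge0$, and let $\omega\ge0$ be nondecreasing. Then
\begin{itemize}
\item[(a)] $\PP[\tau>n]\ll a_n(y)$ and $\EE\min(\tau,n)\ll na_n(y)$;
\item[(b)] $\sum_{k<n}\PP[\tau>k,\ j\le W_k<j+1]\ll1+\min(y,j,\sqrt n)$;
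\item[(c)] $\EE[\omega(\xi);\tau\le n]\ll\EE\big[\omega(|X|)(1+|X|)(1+\min(y,|X|,\sqrt n))\big]$.
\end{itemize}
In (b) and (c) we allow $n=\infty$.
\end{lem}

\begin{proof}
The first bound in (a) is Kozlov's \cite{Koz} (see \cite[Lemma 6.1]{F}), and the second follows by summation.

For (b), split the path at its last maximum. By duality, the sum is at most
$$
\int_{[0,y]}U^-\big([j-y+s,\,j+1-y+s)\big)\,U(ds).
$$
Renewal measures are bounded on unit intervals, and the integrand vanishes unless $s>y-j-1$. This gives $O(1+\min(y,j))$. The bound $O(\sqrt n)$ follows by dropping the condition $\tau>k$.

Finally, if $\tau=k+1$ then $\tau>k$, $W_k\le X_{k+1}$ and $\xi\le X_{k+1}$. So (c) follows on summing (b) over the integers $j\le |X|$.
\end{proof}

The function $V$ is nondecreasing and $V(0)>0$. Part (c) gives
\be\label{V}
0\le V(y)-y=\EE\xi\ll1+\EE[X^2\min(y,|X|)]\ll\delta_n(\sqrt n+y)
\ee
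for every $n$. In particular $V(y)\asymp y+1$ and $V(y)/y\to1$. If $\beta_3<\infty$, then $\EE\xi\ll1$ and $\EE\chi^2<\infty$.

Theorems \ref{T1} and \ref{T2} will be proved together, with the following notation.

\smallskip
\noindent\emph{Case I} (the hypotheses of Theorem \ref{T1}). Put $\eps_n=\delta_n$ and $\rho=\rho^*=\kappa=0$.

\noindent\emph{Case II} (the hypotheses of Theorem \ref{T2}). Put $\eps_n=\delta_n'$ and use \eqref{rho}. Under (A), all positions lie in $d\ZZ$.

\smallskip
In both cases $\eps_n$ is nonincreasing and $n\eps_n$ is nondecreasing. Moreover
\be\label{kappa}
\rho-\rho^*=\kappa;
\ee
in Case II this follows by comparing the coefficients of $t^2$ and $t^3$ in \eqref{WH}. Put
$$
r(y)=V(y)-y-\rho=\EE\xi_y-\rho.
$$
The next lemma is a version of a classical argument in renewal theory.

\begin{lem}\label{renew}
In Case II there is a nonincreasing function $\bar r\ge|r|$ such that $\sum_{0\le j\le\sqrt n}\bar r(j)\ll n\eps_n$.
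\end{lem}

\begin{proof}
Let $F$ be the law of $\chi$, $m_1=\EE\chi$, and $\mathbf e_j$ the unit mass at $j$. Under (C), $F$ is absolutely continuous, and we put $\nu=\mathbf e_0-F+\PP[\chi>x]\,dx$ on $[0,\infty)$ and $b=1$. Under (A), take $d$ as the unit of length and put $\nu=\sum_{j\ge0}\PP[\chi>j]\mathbf e_j$ and $b=0$. In the latter case \eqref{WH} shows that $\chi$ is not confined to a proper subgroup of $\ZZ$.

Under (C), the Laplace transform of $\nu$ is $(1-\EE e^{-s\chi})(1+1/s)$, which has no zero with $\Re s\ge0$. Under (A), its generating function is $(1-\EE s^\chi)/(1-s)$, which has no zero with $|s|\le1$. By Wiener's lemma, $\nu$ has a convolution inverse $Q$, a finite signed measure on $[0,\infty)$ of total mass $1/m_1$. Differentiating the transforms gives
\be\label{xQ}
xQ=-Q*Q*(x\nu),
\ee
so $\int x\,|Q|(dx)<\infty$. Wald's identity and a comparison of transforms give, for $y>0$,
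$$
V(y)=m_1U([0,y))=m_1\int_{x<y}(b+y-x)\,Q(dx).
$$
If the integral is extended over all $x$, then by \eqref{xQ} the right side becomes $y+b+m_1^{-1}\int x\,\nu(dx)=y+\rho$. We may therefore take $\bar r(y)=C\int_{x\ge y}(1+x)|Q|(dx)$ with $C$ large.

The function $\omega(x)=\min(x,\sqrt n)$ is subadditive. By \eqref{xQ} and Lemma \ref{green}(c) with $y=0$,
\begin{align*}
\sum_{j\le\sqrt n}\bar r(j)&\ll1+\int x\omega(x)|Q|(dx)\ll1+\int x\omega(x)|\nu|(dx)\\
&\ll1+\EE[\chi^2\omega(\chi)]\ll1+\EE[|X|^3\omega(|X|)]\ll n\eps_n.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{rlem}
In both cases:
\begin{itemize}
\item[(a)] $a_n(y)|r(y)|\ll\eps_n(\sqrt n+y)$;
\item[(b)] $\EE\big[|r(W_n)|/(\sqrt n+W_n);\ \tau>n\big]\ll a_n(y)\eps_n$;
\item[(c)] if $|c_k|\le1$ and $|c_{k+1}-c_k|\le1/n$, then
$$
\EE[(\xi-\rho)c_\tau;\ \tau\le n]=c_0r(y)\one_{y\le\sqrt n}+O(\sqrt n\,a_n(y)\eps_n).
$$
\end{itemize}
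\end{lem}

\begin{proof}
By the Markov property, $\EE[\xi-\rho;\tau>k]=\EE[r(W_k);\tau>k]$. Put $b_k=\EE[|r(W_k)|;\tau>k]$. Partial summation gives
\be\label{abel}
\big|\EE[(\xi-\rho)c_\tau;\tau\le n]-c_0r(y)\big|\le b_n+\frac1n\sum_{k<n}b_k.
\ee

In Case I, (a) and (b) follow from \eqref{V} and Lemma \ref{green}(a). If $y>\sqrt n$, then (c) follows from Lemma \ref{green}(c). Let $y\le\sqrt n$. Optional stopping gives $\EE[W_k;\tau>k]\le V(y)$, so \eqref{V} yields
$$
b_k\ll\eps_n\big(\sqrt n\,\PP[\tau>k]+y+1\big).
$$
Now (c) follows from \eqref{abel} and Lemma \ref{green}(a).

In Case II, Lemma \ref{renew} gives $\bar r(y)\ll n\eps_n/(1+y)$ for $y\le\sqrt n$, and hence $\bar r(y)\ll\sqrt n\,\eps_n$ for $y\ge\sqrt n$. This proves (a). Conditioning at time $\lfloor n/2\rfloor$ shows that
$$
\PP[\tau>n,\ j\le W_n<j+1]\ll a_n(y)/\sqrt n.
$$
Together with Lemma \ref{green}(a) and (b), this implies
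$$
b_n+\frac1n\sum_{k<n}b_k\ll a_n(y)\Big(\bar r(\sqrt n)+\frac1{\sqrt n}\sum_{j\le\sqrt n}\bar r(j)\Big)\ll\sqrt n\,a_n(y)\eps_n.
$$
Parts (b) and (c) follow.
\end{proof}

\section{Approximate recursion formulas}\label{sec:rec}

For two kernels write $(p\circ q)(y,z)=\int_{w>0}p(y,w)q(w,z)\,dw$. The Markov property and time reversal give
\be\label{CK}
p_{l+m}=p_l\circ p_m,\qquad p_n(y,z)=p_n^*(z,y).
\ee
Define
$$
K_t(v,w)=\varphi_t(v-w)-\varphi_t(v+w),\qquad J_t(v,w)=\big(1+\kappa(v-w)\partial_t\big)K_t(v,w).
$$
As $K_t$ is odd in each variable, $\tK_t=K_t/(vw)$ and $\tJ_t=J_t/(vw)$ are smooth on $\R^2$. Quotients of this kind are always extended by continuity. With $Y=y+\rho$ and $Z=z+\rho^*$, put
$$
G_n(y,z)=V(y)V^*(z)\tJ_n(Y,Z),\qquad\Err_n(y,z)=\frac{a_n(y)a_n(z)\eps_n}{\sqrt n}.
$$
Note that $G_n(y,z)=G_n^*(z,y)$. Our goal is the following estimate.

\begin{thm}\label{T5}
In Cases I and II, uniformly for $n\ge n_0$ and $y,z\ge0$ with $y-z\in\LL_n$,
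$$
p_n(y,z)=G_n(y,z)+O(\Err_n(y,z)).
$$
\end{thm}

\begin{lem}\label{kernel}
Let $F_t$ be $\tK_t$ or $\sqrt n(\tJ_t-\tK_t)$. For fixed $i,j,k\ge0$, uniformly for $n/4\le t\le n$ and $v,w\ge-3\sqrt n$,
$$
\partial_t^i\partial_v^j\partial_w^kF_t(v,w)\ll\frac{n^{-i-(j+k+1)/2}\,e^{-|v-w|/\sqrt n}}{(\sqrt n+|v|)(\sqrt n+|w|)}.
$$
\end{lem}

\begin{proof}
By scaling, take $n=1$. Then $|v+w|\ge|v-w|-6$, so every derivative of $K_t$ is $O(e^{-2|v-w|})$. For $|v|\le1$ use $K_t(v,w)/v=\int_0^1(\partial_vK_t)(sv,w)\,ds$, and argue in the same way for $w$.
\end{proof}

In the next two lemmas $n$ is large, $n=l+m$ and $l,m\ge n/4$. We use repeatedly that $V(y)\ll a_n(y)(\sqrt n+y)$.

\begin{lem}\label{pG}
We have $p_l\circ G_m=G_n+O(\Err_n)$ and $G_l\circ p_m=G_n+O(\Err_n)$.
\end{lem}

\begin{proof}
By time reversal it suffices to prove the first formula. Let $\zeta$ be a smooth function equal to $1$ on $[-1,\infty)$ and to $0$ on $(-\infty,-2]$. For $m\le t\le n$ and $v\in\R$ put
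$$
g_t(v)=\frac{\sqrt n\,V^*(z)}{a_n(z)}\,\zeta\Big(\frac v{\sqrt n}\Big)\,v\tJ_t(v,Z).
$$
By Lemma \ref{kernel}, $\partial_t^i\partial_v^jg_t\ll n^{-i-j/2}$. Since $\partial_tK_t=\frac12\partial_v^2K_t$, we have
$$
\big(\partial_t-\tfrac12\partial_v^2+\tfrac\kappa2\partial_v^3\big)J_t=\tfrac\kappa2\partial_v^3(J_t-K_t).
$$
Hence the same operator applied to $g_t$ gives $O(n^{-2})$ for $v\ge0$. Expand $g_t(v-X)$ by Taylor's formula, to second order in Case I and to third order in Case II. The remainders are
$$
\ll\min\Big(\frac{X^2}n,\frac{|X|^3}{n^{3/2}}\Big)\quad\text{and}\quad\ll\min\Big(\frac{|X|^3}{n^{3/2}},\frac{X^4}{n^2}\Big)
$$
respectively. Thus $\EE g_t(v-X)=g_{t+1}(v)+O(\eps_n/n)$ for $v\ge0$ and $m\le t\le n-1$. Sum the increments of $g_{n-k}(\rho+W_k)$ up to time $\min(\tau,l)$ and use Lemma \ref{green}(a). This gives
\be\label{stop}
\EE[g_m(\rho+W_l);\tau>l]=g_n(Y)-\EE[g_{n-\tau}(\rho-\xi);\tau\le l]+O(a_n(y)\eps_n).
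\ee

We have $g_t(0)=0$. Also $g_t''(0)\ll n^{-3/2}$, because $v\tK_t(v,Z)$ is odd in $v$. Therefore
\be\label{lin}
g_t(v)=vg_t'(0)+O(\omega(|v|)),\qquad\omega(v)=\frac v{\sqrt n}\min\Big(1,\frac{1+v^2}n\Big).
\ee
By Lemma \ref{green}(c),
$$
\EE[\omega(\rho+\xi);\tau\le l]\ll a_n(y)\,\EE\Big[(1+X^2)\min\Big(1,\frac{1+X^2}n\Big)\Big]\ll a_n(y)\eps_n.
$$
Now apply Lemma \ref{rlem}(c), with $l$ in place of $n$ and with $c_k$ a small constant multiple of $\sqrt n\,g_{n-k}'(0)$. The right side of \eqref{stop} becomes
$$
g_n(Y)+r(y)g_n'(0)\one_{y\le\sqrt l}+O(a_n(y)\eps_n).
$$
By \eqref{lin} when $y\le\sqrt l$, and by $g_n\ll1$ otherwise,
$$
g_n'(0)\one_{y\le\sqrt l}-\frac{g_n(Y)}Y\ll\frac{a_n(y)^2}{\sqrt n+y}.
$$
Lemma \ref{rlem}(a) and $V(y)=Y+r(y)$ then show that
$$
\EE[g_m(\rho+W_l);\tau>l]=\frac{\sqrt n}{a_n(z)}G_n(y,z)+O(a_n(y)\eps_n).
$$
Finally, for $w>0$,
$$
g_m(\rho+w)=\frac{\sqrt n}{a_n(z)}G_m(w,z)+O\Big(\frac{|r(w)|}{\sqrt n+w}\Big).
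$$
Since $(p_l\circ G_m)(y,z)=\EE[G_m(W_l,z);\tau>l]$, Lemma \ref{rlem}(b) completes the proof.
\end{proof}

\begin{lem}\label{GG}
We have $G_l\circ G_m=G_n+O(\Err_n)$.
\end{lem}

\begin{proof}
By Lemma \ref{rlem}(a),
$$
V(w)V^*(w)=(w+\rho)(w+\rho^*)+O(\eps_n(\sqrt n+w)^2).
$$
So by Lemma \ref{kernel}, at a cost $O(\Err_n)$, we may replace the integrand of $G_l\circ G_m$ by
$$
F(w)=\frac{V(y)V^*(z)}{YZ}J_l(Y,w+\rho^*)J_m(w+\rho,Z).
$$
Put $E(w)=a_n(y)a_n(z)n^{-2}e^{-|y-w|/\sqrt n}$, whose integral is $O(\Err_n)$. We have $F''\ll E$, and also $F\ll E$ for $|w|\le\lambda$, because $J_t(v,w)$ vanishes when $vw=0$. Under (L), the midpoint rule therefore allows us to replace the sum over $w>0$ by the Lebesgue integral over $(0,\infty)$.

Let $A(w)=V(y)K_l(Y,w)/Y$ and $B(w)=V^*(z)K_m(w,Z)/Z$. Taylor's formula and the heat equation give
$$
F=AB+\rho^*A'B+\rho AB'+\tfrac\kappa2(Y-w)A''B+\tfrac\kappa2(w-Z)AB''+O(E).
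$$
The semigroup property of $K_t$ shows that
$$
\int_0^\infty\big(AB+\tfrac\kappa2YA''B-\tfrac\kappa2ZAB''\big)\,dw=G_n(y,z).
$$
As $A(0)=B(0)=0$, integration by parts gives
$$
\int_0^\infty A'B=-\int_0^\infty AB',\qquad\int_0^\infty w(AB''-A''B)=-2\int_0^\infty AB'.
$$
The remaining terms thus contribute $(\rho-\rho^*-\kappa)\int_0^\infty AB'$, which is zero by \eqref{kappa}.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{sec:main}

Put $D_n=p_n-G_n$. We first need an estimate without a rate.

\begin{lem}\label{L1}
As $n\to\infty$,
$$
\sup_y\int_{z>0}|D_n(y,z)|\,dz\to0,\qquad\sup_z\int_{y>0}|D_n(y,z)|\,dy\to0.
$$
\end{lem}

\begin{proof}
By time reversal, only the first statement needs proof. By \eqref{V} and Lemma \ref{kernel},
$$
G_n(y,z)-K_n(y,z)\ll\delta_nn^{-1/2}e^{-|y-z|/\sqrt n},
$$
so we may replace $G_n$ by $K_n$. Choose $h\in[0,\lambda]$, depending only on $y$ and $n$, such that $y+z+h\in\LL_n$ whenever $y-z\in\LL_n$. Fix $0<\eta<\frac12$ and let
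$$
\GG=\{\tau\le(1-\eta)n,\ \xi\le\eta\sqrt n\}.
$$
By \eqref{EK}, and since $\max_{k\le n}|X_k|/\sqrt n\to0$ in probability, the event $\{\tau\le n\}\setminus\GG$ has probability $O(\eta)+o(1)$, uniformly in $y$.

A path ending above $y$ has $\tau\le n$. Decomposing at time $\tau$, we therefore have, with errors $O(\eta)+o(1)$ in $L^1(dz)$,
\begin{align*}
f_n(y-z)-p_n(y,z)&\approx\EE[f_{n-\tau}(-z-\xi);\GG],\\
f_n(y+z+h)&\approx\EE[f_{n-\tau}(z+h-\xi);\GG].
\end{align*}
By \eqref{llt}, every $f_k$ here may be replaced by $\varphi_k$ at a cost $o(1)$. On $\GG$,
$$
\int|\varphi_{n-\tau}(z+\xi)-\varphi_{n-\tau}(z+h-\xi)|\,dz\ll\frac{\xi+1}{\sqrt{\eta n}}\le\sqrt\eta+o(1).
$$
The shift by $h$ in $\varphi_n(y+z+h)$ costs $o(1)$. Hence $\int|p_n-K_n|\,dz\ll\sqrt\eta+o(1)$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $n$ be large, $l=\lfloor n/2\rfloor$ and $m=n-l$. By \eqref{CK} and Lemmas \ref{pG} and \ref{GG},
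$$
D_l\circ D_m=p_n-p_l\circ G_m-G_l\circ p_m+G_l\circ G_m=D_n+O(\Err_n).
$$
Consequently
\be\label{quad}
|D_n(y,z)|\le\sup_w|D_l(y,w)|\int_{w>0}|D_m(w,z)|\,dw+O(\Err_n(y,z)).
\ee
Define
$$
\vartheta_n=\sup_{y,z}\frac{\sqrt n\,|D_n(y,z)|}{a_n(y)\eps_n}.
$$
This is finite for $n\ge n_0$, since $p_n$ and $G_n$ are bounded and $a_n(y)\ge n^{-1/2}$. By \eqref{quad} and Lemma \ref{L1}, $\vartheta_n\le\frac12\vartheta_{\lfloor n/2\rfloor}+O(1)$ for all large $n$. Hence $\vartheta_n\ll1$.

Next, $\int_{w>0}p_m(w,z)\,dw=\PP[\tau_z^*>m]\ll a_n(z)$, and Lemma \ref{kernel} gives the same bound for the integral of $|G_m(w,z)|$. Inserting these bounds and $\vartheta_l\ll1$ into \eqref{quad}, we get $D_n\ll\Err_n$.
\end{proof}

We now deduce the two theorems. Since $V,V^*\gg1$, Theorem \ref{T1} is trivial for bounded $n$, so let $n$ be large. Put $x=y-z$ and $s=Y-Z=x+\kappa$. Letting $y,z\to\infty$ in Theorem \ref{T5} with $x$ and $n$ fixed, we obtain
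$$
f_n(x)=\varphi_n(s)(1+b)+O(\eps_n/\sqrt n),\qquad b=\frac{\kappa s(s^2-n)}{2n^2}.
$$
For $|x|\le M\sqrt n$ we have $\varphi_n(s)\asymp n^{-1/2}$ and $b\ll n^{-1/2}$.

Write $\tK_t(Y,Z)=\varphi_t(s)q(t)$, where $q(t)=(2/t)\Lambda(2YZ/t)$. Then $q(t)\asymp1/(t+YZ)$, $q'(t)\ll q(t)/t$ and $q''(t)\ll q(t)/t^2$. Thus
\begin{align*}
G_n(y,z)&=V(y)V^*(z)\varphi_n(s)\big[(1+b)q(n)+\kappa sq'(n)\big]\\
&=V(y)V^*(z)\varphi_n(s)(1+b)\,q(n+\kappa x)\big(1+O(1/n)\big).
\end{align*}
As $V(y)V^*(z)q(n)\gg a_n(y)a_n(z)$, Theorem \ref{T5} gives
$$
R_n(x,y)=V(y)V^*(z)\,q(n+\kappa x)\big(1+O(\eps_n)\big).
$$
In Case II this is Theorem \ref{T2}. In Case I, \eqref{V} and $|x|\le M\sqrt n$ imply
$$
0\le V(y)V^*(z)-yz\ll\delta_n(\sqrt n+y)(\sqrt n+z)\ll\delta_n(n+yz).
$$
Since $\Lambda'(v)/\Lambda(v)\ll1/(1+v)$ for $v\ge0$, we may replace $\Lambda(2yz/n)$ by $\Lambda(2V(y)V^*(z)/n)$ with a relative error $O(\delta_n)$. Theorem \ref{T1} follows.

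\section{Proof of Theorem \ref{T3}}\label{sec:cramer}

In this section $X$ has an exponential moment. We begin with the classical saddle point approximation \cite{Dan}, in the form that we need.

\begin{lem}\label{saddle}
There are $c_0>0$ and functions $\Psi_1(s)=O(|s|^3)$ and $\Psi_2(s)=O(|s|)$, analytic on $[-c_0,c_0]$, such that for large $k$ and $v\in\LL_k$ with $|v|\le c_0k$,
$$
f_k(v)=\varphi_k(v)\exp\{k\Psi_1(v/k)+\Psi_2(v/k)+O(1/k)\}.
$$
\end{lem}

\begin{proof}
Let $\psi(\theta)=\log\EE e^{\theta X}$ and choose $\theta$ with $\psi'(\theta)=v/k$. Tilt the law of $X$ by $e^{\theta x-\psi(\theta)}$. Then $f_k(v)$ is $e^{k\psi(\theta)-\theta v}$ times the density of the tilted sum at its mean. At the mean the first Edgeworth term vanishes, so this density is $(2\pi k\psi''(\theta))^{-1/2}(1+O(1/k))$.

The expansion is uniform for small $\theta$. Indeed, the tilted laws have bounded moments, and their characteristic functions $\phi_\theta$ converge uniformly to $\phi_0$ as $\theta\to0$. Under (C), Plancherel's theorem also gives $\int|\phi_\theta|^{2n_0}\ll\sup f_{n_0}\cdot\EE e^{2\theta S_{n_0}}\ll1$.
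\end{proof}

\begin{lem}\label{ld}
There is $c>0$ such that the following holds for large $n$. Let $\sqrt n\le z\le cn$ and $0\le y\le z$, and put $\mu=z/n$ and $b=\min(1,\mu(y+1))$. Then
$$
1-R_n(y-z,y)=e^{-2\mu V(y)}+O(\mu be^{-\mu y/4}).
$$
\end{lem}

\begin{proof}
We shall fix a small $\eta>0$, and then take $c$ small in terms of $\eta$. Note that $1/n\le\mu^2\le\mu b$. Let $x=y-z$, and choose $h\in[0,\lambda]$ with $x'=y+z+h\in\LL_n$. Put $j=n-\tau$ and
$$
\GG=\{j\ge z/\eta,\ \xi\le\eta z\}.
$$
On $\GG$ define
$$
L=\frac{f_j(-z-\xi)}{f_n(x)},\qquad L'=\frac{f_j(z+h-\xi)}{f_n(x')},\qquad L''=L'e^{-2\mu S_\tau}.
$$

Suppose that $S_n\in\{x,x'\}$, that $\tau\le n$, and that $\GG$ fails. Then either $X_\tau>\eta z$, or the last $j<z/\eta$ steps have a sum of modulus at least $\eta z$. By Chernoff's inequality, a given block of at most $z/\eta$ steps has a sum of modulus at least $\eta z$ with probability at most $2e^{-\eta^3z/4}$. The sum of the other steps has a bounded density, and $f_n(x),f_n(x')\gg n^{-1/2}e^{-3\mu z}$ by Lemma \ref{saddle}. Summing over blocks, we see that the event $\{\tau\le n\}\setminus\GG$ has probability $O(\mu^2e^{-\mu y})$ under either bridge, provided $c\le\eta^3/40$. Therefore
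\be\label{two}
1-R_n(x,y)=\EE[L;\GG]+O(\mu^2e^{-\mu y}),\qquad1=\EE[L';\GG]+O(\mu^2e^{-\mu y}).
\ee

We next compare $L$ and $L''$ on $\GG$. Put
$$
\Theta=z^2\Big(\frac1j-\frac1n\Big),\qquad Q=\mu(S_\tau+1)+\Theta,
$$
and note that $n/j\le1+\Theta$. Let $e(k,v)=k\Psi_1(v/k)+\Psi_2(v/k)$. For $|v|\le3z$ and $j\le k\le n$ we have
$$
\partial_ve(n,v)\ll\mu^2,\qquad\partial_ke(k,v)\ll\frac zj\cdot\frac{z^2}{k^2}.
$$
Move from $(n,v)$ to $(n,v-S_\tau)$ and then to $(j,v-S_\tau)$, for $v=x$ and $v=x'$. Since also $1/j\le zQ/j$, Lemma \ref{saddle} yields
\begin{align*}
\log L&=\tfrac12\log\frac nj-\frac{(z+\xi)^2}{2j}+\frac{(z-y)^2}{2n}+O\Big(\frac{zQ}j\Big),\\
\log L'&=\tfrac12\log\frac nj-\frac{(z+h-\xi)^2}{2j}+\frac{(z+h+y)^2}{2n}+O\Big(\frac{zQ}j\Big),
\end{align*}
with implied constants independent of $\eta$. Subtracting, we find
\be\label{Delta}
\begin{split}
\log\frac L{L''}&=-\frac{hS_\tau}n-(2z+h)\Big(\xi-\frac h2\Big)\frac\Theta{z^2}+O\Big(\frac{zQ}j\Big)\\
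&\ll\Big(\frac zj+\frac{\xi+1}z\Big)Q\ll Q\min\big(\eta,\ \mu(1+\xi)(1+Q)\big).
\end{split}
\ee
The two quadratic terms in $\log L$ add up to at most $-\Theta/2-\mu\xi-\mu y/2$. So we can fix $\eta$ small enough that
\be\label{LL}
L+L''\ll e^{-Q/3}.
\ee

Let $Q_0=\min(1,\mu(S_\tau+1)+\mu^2\tau)$. On $\GG$ we have $\min(1,Q)\ll Q_0$. Off $\GG$, either $\tau>n/2$ or $\xi>\eta z$, so $Q_0\gg1$. By Lemma \ref{green}(c) there is $\theta_0>0$ with $\sup_y\EE e^{2\theta_0\xi_y}<\infty$, and we take $c\le\theta_0/4$. The Markov property gives $\EE[e^{\theta_0\xi};\tau>k]\ll\PP[\tau>k]$. Hence
$$
\EE[e^{\theta_0\xi}Q_0]\ll\mu(y+1)+\mu^2\sum_{0\le k<\mu^{-2}}\PP[\tau>k]\ll\mu(y+1),
$$
and so
\be\label{Q0}
\EE[e^{\theta_0\xi}Q_0]\ll b.
\ee
By \eqref{Delta}, \eqref{LL} and $|L-L''|\le(L+L'')|\log(L/L'')|$, we have $L-L''\ll\mu(1+\xi)Q_0e^{-\mu y/4}$. Thus
\be\label{LLpp}
\EE[L;\GG]=\EE[L'';\GG]+O(\mu be^{-\mu y/4}).
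\ee

It remains to evaluate $\EE[L'';\GG]$. On $\GG$, \eqref{LL} gives $e^{-2\mu y}L'\ll e^{2\mu\xi-\mu y/3}$, and $\log L'\ll Q$ when $Q\le1$. Therefore, on the whole probability space,
$$
e^{-2\mu y}|L'\one_\GG-1|\ll e^{2\mu\xi-\mu y/4}Q_0.
$$
Insert $e^{-2\mu\xi}=1-2\mu\xi+O(\mu^2\xi^2)$ into $L''=e^{-2\mu y}L'e^{-2\mu\xi}$. Using the second formula in \eqref{two} for the first term and \eqref{Q0} for the second, we obtain
$$
\EE[L'';\GG]=e^{-2\mu y}(1-2\mu\EE\xi)+O(\mu be^{-\mu y/4})=e^{-2\mu V(y)}+O(\mu be^{-\mu y/4}).
$$
With \eqref{two} and \eqref{LLpp}, this proves the lemma.
\end{proof}

To prove Theorem \ref{T3}, we may assume that $n$ is large and, by time reversal, that $y\le z$. If $z<\sqrt n$, apply Theorem \ref{T1}.

Let $\sqrt n\le z\le cn$. As $1-e^{-2\mu V(y)}\asymp b$, Lemma \ref{ld} gives this main term with relative error $O(\mu e^{-\mu y/4})$. For $y\le z/2$ we have $\mu\le2|y-z|/n$, and for $y>z/2$ we have $\mu e^{-\mu y/4}\le\mu e^{-\mu^2n/8}\ll n^{-1/2}$. Replacing $z$ by $V^*(z)=z+O(1)$ costs a factor $1+O(1/z)$, which is acceptable.

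Finally, let $z>cn$, so that the main term is $\gg1$. If $z-y\ge cn/2$, there is nothing to prove. Otherwise, with $x=y-z$, monotonicity and Lemma \ref{ld} give
$$
R_n(x,y)\ge R_n(x,x+cn)=1-O(e^{-c^2n/8}).
$$
The main term is also exponentially close to $1$. This completes the proof.

\section{Proof of Theorem \ref{T4}}\label{sec:nec}

\subsection*{Sufficiency}
If $\beta_3<\infty$, then $V(y)V^*(z)=yz+O(y+z+1)$ and $\delta_n\ll n^{-1/2}$. Moreover
$$
\frac{1-e^{-2V(y)V^*(z)/n}}{\sqrt n}\le\frac{\sqrt{2V(y)V^*(z)}}n\ll\frac{y+z+1}n.
$$
So \eqref{Ford} follows from Theorem \ref{T1} in case (a), and from Theorem \ref{T3} in case (b).

\subsection*{Necessity in (a)}
Fix $y\ge1$ and choose $y_n,z_n\in[y,y+\lambda]$ with $y_n-z_n\in\LL_n$. (We may also require $y_n\in\LL_n$, as is done in \cite{F}.) Theorem \ref{T1} and \eqref{Ford} give, as $n\to\infty$,
$$
2V(y)V^*(y)+o(1)\le nR_n(y_n-z_n,y_n)\le2(y+\lambda)^2+O(y),
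$$
with the last constant independent of $y$. Hence $\EE\xi_y$ and $\EE\xi_y^*$ are bounded.

A ladder step of height $\chi_i$ contained in $[0,N]$ contributes $\chi_i^2/2$ to $\int_0^N\xi_y\,dy$. The strong law of large numbers and Fatou's lemma therefore give
$$
\frac{\EE\chi^2}{2\EE\chi}\le\liminf_{N\to\infty}\frac1N\int_0^N\EE\xi_y\,dy<\infty.
$$
On the other hand, $U^-([0,w])\ge w/\EE\chi^-$ by Wald's identity. By duality,
$$
\EE\chi^2=\int\EE[(X-w)^2;X\ge w]\,U^-(dw)\gg\EE[X^3;X>0].
$$
The same argument applies to $-X$, so $\beta_3<\infty$.

\subsection*{Necessity in (b)}
Suppose that \eqref{Ford} holds for all $y,z$. Choose $\epsilon>0$ small and then $y$ large, so that $R_n(x,y)\ge\frac12$ for all large $n$ and $-2\epsilon n<x<-\epsilon n$. Let
$$
\mathcal A_n=\{-2\epsilon n<S_n<-\epsilon n\}.
$$
Fix $m$ with $\PP[\tau_y>m]\le\frac18$, and cut the steps into $k=\lfloor n/m\rfloor$ disjoint blocks of length $m$. Let $N$ count the blocks whose own partial sums all stay below $y$.

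If $\PP(\mathcal A_n)>0$, then given $\mathcal A_n$ the steps are exchangeable, and the first block is counted with probability at least $\frac12$. So $\EE[N\mid\mathcal A_n]\ge k/2$, which implies $\PP[N\ge k/4\mid\mathcal A_n]\ge\frac13$. Unconditionally, $N$ is binomial with mean at most $k/8$. Therefore, for some $c_1>0$,
\be\label{expsmall}
\PP(\mathcal A_n)\le3\,\PP[N\ge k/4]\ll e^{-c_1n}.
\ee

Cram\'er's theorem on $\R$ needs no moment hypothesis \cite[Theorem 2.2.3]{DZ}. It gives
$$
\liminf_{n\to\infty}\frac1n\log\PP(\mathcal A_n)\ge-\inf_{-2\epsilon<s<-\epsilon}\ \sup_\theta\big(\theta s-\log\EE e^{\theta X}\big).
$$
If $\EE e^{\theta X}=\infty$ for every $\theta<0$, the right side is $0$, which contradicts \eqref{expsmall}. So $\EE e^{\theta X}<\infty$ for some $\theta<0$. By time reversal, \eqref{Ford} also holds for the steps $-X_i$, and we get the same conclusion for some $\theta>0$. This proves Theorem \ref{T4}.

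\end{document}
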